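\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\NN}{\mathcal N}
\newcommand{\DD}{\mathcal D_{\beta,L}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\pF}{\mathbf p_F}
\newcommand{\eps}{\varepsilon}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\blacksquare$\par\medskip}

\title{The interacting Weyl semimetal from a single fixed point equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Mastropietro's theorem that the Weyl semimetallic phase of a three dimensional lattice model survives a weak short range interaction, with a radius of convergence that is uniform across the transition to the insulator. The exact propagator and the effective potentials on all scales are obtained from one contraction, in which the Fermi velocity plays no role. The relativistic asymptotics then follows from Taylor's formula.
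\end{abstract}

\section{Model and results}

\subsection{Introduction}

In a Weyl semimetal two bands of a three dimensional crystal touch at isolated points, near which the electrons move like massless relativistic particles. As a parameter varies, two such points can merge and disappear, leaving an insulator. The Fermi velocity $v_3$ along the line joining them then tends to zero. This makes the interacting problem delicate: an interaction of strength $U$ has effective strength $U/v_3$ in the relativistic approximation.

Mastropietro \cite{M} proved, for the model of \cite{DLC}, that the phase is nevertheless stable for $|U|\le U_0$, with $U_0$ independent of $v_3$. His proof and its extension in \cite{GMP} are the only ones known to us. Both consist of two multiscale analyses, an anisotropic one above a crossover energy and a relativistic one below it. Each analysis has its own localization operator, running couplings and Gallavotti--Nicol\`o tree expansion. The negative powers of $v_3$ produced by the second are cancelled against gains from the first.

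The proof given here has no crossover scale, no running couplings and no Gallavotti--Nicol\`o trees. It rests on three observations.
\begin{enumerate}
\item The momenta at which the inverse free propagator is smaller than $s$ fill a volume at most $Cs^{7/2}$, for all $s$ and uniformly in $v_3$. This is not sharp in the relativistic region, but any exponent above $3$ is enough. One isotropic scaling therefore covers the semimetal, the critical point and the insulator.
\item We expand around the exact propagator, regarded as an unknown. The quadratic part of the effective potential must then vanish in the infrared, so we sum its increments from that end, and those of the other parts from the ultraviolet end. In the norm \eqref{normj} both sums are bounded by monotonicity alone, and the whole flow is the fixed point of a contraction.
\item The resulting self-energy has two bounded derivatives. The renormalized velocities and the error term are read off from its Taylor expansion.
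\end{enumerate}

Many of the ingredients have been used before. The exponent $7/2$ is the one of the first regime of \cite{M}. Lemma \ref{step} is a version of the standard one-scale estimate \cite{GK,L,SW}, and we include its proof. Expansions around an interacting dispersion relation or propagator are familiar from the theory of Fermi surfaces \cite{FST,S}. Kashima treated point-like Fermi surfaces by inductive norm bounds, with the full quadratic kernel placed in the covariance \cite{K1}, and based an infrared analysis on volume hypotheses \cite{K2}. Equation \eqref{LP} is of Lyapunov--Perron type; for Banach space fixed points in the fermionic Renormalization Group see \cite{GMR} and especially \cite{D}. Besides Gram's inequality we quote only two general results, the Brydges--Battle--Federbush formula and the Pedra--Salmhofer bound for free fermions. Both are stated below, and neither concerns the infrared problem.

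\subsection{The model}

Let $\vec\delta_\pm=\frac12(1,\pm1,0)$ and $k_\pm=\vec k\cdot\vec\delta_\pm$. The lattice $\Gamma$ is the union of the sublattices $\Gamma_1=\ZZ^3$ and $\Gamma_2=\ZZ^3+\vec\delta_+$. Each site carries one fermionic mode, with occupation number $n_{\vec x}$. In a periodic box of side $L$ the Hamiltonian is
\begin{equation}\label{ham}
H=H_0+U\sum_{\vec x,\vec y}w(\vec x,\vec y)(n_{\vec x}-\tfrac12)(n_{\vec y}-\tfrac12),
\end{equation}
where the hopping term $H_0$ has Bloch matrix
\begin{equation}\label{bloch}
\mathcal E(\vec k)=t\sin k_+\,\sigma_1+t\sin k_-\,\sigma_2+m(\vec k)\sigma_3,\quad
m=\mu+t_\perp\cos k_3-\tfrac{t'}2(\cos k_1+\cos k_2).
\end{equation}
The $\sigma_i$ are the Pauli matrices. As in \cite{M2}, Fourier transforms refer to the true positions of the sites. This is why off-diagonal entries change sign when $k_1$ or $k_2$ increases by $2\pi$. We fix $t,t',t_\perp>0$ and let $\mu$ vary in the range
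\begin{equation}\label{range}
\mu+t'>2t_\perp,\qquad |\zeta|<\tfrac32,\qquad\text{where }\ \zeta=(t'-\mu)/t_\perp .
\end{equation}
The potential $w(\vec x,\vec y)=w(\vec y,\vec x)$ is real and invariant under translations by $\ZZ^3$, and
\[
\max_{\vec x}\sum_{\vec y}(1+|\vec x-\vec y|)^2|w(\vec x,\vec y)|<\infty .
\]
We call $w$ {\it fully symmetric} if it is invariant under the Euclidean isometries of $\Gamma$. Any function of $|\vec x-\vec y|$ is an example. Positive constants $C,c$ depend only on $t,t',t_\perp,w$, and never on $\mu$ or on the cut-offs.

\subsection{The non interacting case}

Space-time is $X=\RR\times\Gamma$, and $\int dx$ is an integral over time and a sum over space. A {\it kernel} $F(x,y)$ is invariant under simultaneous translations by $\RR\times\ZZ^3$, and may be a measure in time. We write it as a $2\times2$ matrix $F_{ab}(x-y)$, where $a,b$ are the sublattices of $x,y$, and set
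\[
\hat F_{ab}(k)=\int dx\,e^{ikx}F_{ab}(x),\qquad
|F|_\ell=\sum_{a,b}\int dx\,(1+|x|/\ell)^2|F_{ab}(x)| .
\]
Here $1\le\ell\le\infty$, and $\ell=\infty$ means that there is no weight. Products of kernels are convolutions, and $|FF'|_\ell\le|F|_\ell|F'|_\ell$. For matrices, $|\cdot|$ is the operator norm.

Momenta lie in $\RR\times[-\pi,\pi)^3$. At inverse temperature $\beta$ they are restricted to the grid $\DD$ on which $k_0\in\frac{2\pi}\beta(\ZZ+\frac12)$ and $\vec k\in\frac{2\pi}L\ZZ^3$. We always take $L\ge\beta>1$, which covers the usual order of limits, $L\to\infty$ first.

The inverse free propagator is $A(k)=-ik_0+\mathcal E(\vec k)$. It is a unitary matrix multiplied by
\[
\rho(k)=\big(k_0^2+|\mathcal E(\vec k)|^2\big)^{1/2}.
\]

\begin{lemma}\label{free}
We have
\begin{equation}\label{lower}
\rho(k)\ge c\,\big(|k_0|+|k_1|+|k_2|+|\cos k_3-\zeta|\big).
\end{equation}
If $\int dk$ is either the Lebesgue integral or $(\beta L^3)^{-1}\sum_{k\in\DD}$, then for all $s>0$
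\begin{equation}\label{vol}
\int_{\rho\le s}dk\le Cs^{7/2},\qquad\int dk\,\rho^{-2}\le C .
\end{equation}
\end{lemma}

\begin{proof}
The function $\sin^2k_++\sin^2k_-=1-\cos k_1\cos k_2$ vanishes only at the centre and at the corners of $[-\pi,\pi]^2$. In a fixed neighbourhood of the corners $m\ge t_\perp/2$, by \eqref{range}. Outside that neighbourhood the function is at least $c(k_1^2+k_2^2)$, and $|m-t_\perp(\cos k_3-\zeta)|\le C(k_1^2+k_2^2)$. This proves \eqref{lower}.

The set $\{k_3:|\cos k_3-\zeta|\le s\}$ has length at most $C\sqrt s$ for every $\zeta$, which gives the Lebesgue volume. A grid point with $\rho\le s$ exists only if $s\ge\pi/\beta$. Its cell then lies in $\{\rho\le Cs\}$, because $\rho$ is Lipschitz and $L\ge\beta$. The last bound follows by a dyadic decomposition of $\{\rho\le1\}$ and from $\rho\ge|k_0|$.
\end{proof}

Define $p_F\in[0,\pi]$ by letting $\cos p_F$ be the point of $[-1,1]$ nearest to $\zeta$. Put $\pF=(0,0,0,p_F)$ and $v_{3,0}=t_\perp\sin p_F$. For $|\zeta|>1$ the function $\rho$ has no zeros. For $|\zeta|<1$ it vanishes exactly at the Weyl points $\pm\pF$, where the linear part of $A(\pm\pF+k')$ is
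\[
A^0_\pm(k')=-ik_0'+t(k'_+\sigma_1+k'_-\sigma_2)\mp v_{3,0}k_3'\sigma_3 .
\]

\subsection{Grassmann integral representation}

Fix a smooth non increasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and let $\kappa=\chi(2^{-M}|k_0|)$. The Grassmann fields $\psi^\pm_x$, $x\in X$, are built from the finitely many modes $k\in\DD$ with $\kappa\ne0$. Let $P(d\psi)$ be the Gaussian integration with
\begin{equation}\label{freeprop}
\int P(d\psi)\,\psi^-_x\psi^+_y=\frac1{\beta L^3}\sum_{k\in\DD}e^{-ik(x-y)}\kappa\,[A(k)^{-1}]_{ab}.
\end{equation}
With $x$ running over one period and $y$ over $X$, put
\[
(\psi^+,F\psi^-)=\int dx\,dy\,\psi^+_xF(x,y)\psi^-_y,\qquad
W=\int dx\,dy\,\delta(x_0-y_0)w(\vec x,\vec y)\,\psi^+_x\psi^-_x\psi^+_y\psi^-_y .
\]

The interaction moves the Weyl points, and we hold them in place by a finite range correction to the hopping. A {\it counterterm} is a kernel $\nu$ such that $\hat\nu(k)$ is obtained from $\nu_0+\nu_1\sin k_3$, with constant matrices $\nu_0,\nu_1$, by multiplying the off-diagonal entries by $\cos k_+$. A constant multiple of $\sigma_3$ is simply a shift of $\mu$. The two-point Schwinger function is
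\begin{equation}\label{schw}
S_{\beta,L}(x,y)=\lim_{M\to\infty}
\frac{\int P(d\psi)\,e^{-UW-(\psi^+,\nu\psi^-)}\,\psi^-_x\psi^+_y}{\int P(d\psi)\,e^{-UW-(\psi^+,\nu\psi^-)}} .
\end{equation}
As in \cite{M}, the theorem is a statement about this Grassmann integral; the constant $\nu_C$ of that paper is included in $\nu$. The identification of \eqref{schw} with the Gibbs correlation of \eqref{ham}, with the counterterm added, is standard \cite{GM,GMP} and is not used below.

\subsection{Main results}

\begin{theorem}\label{main}
There is $U_0>0$, independent of $\mu,\beta,L$, with the following property. For every $\mu$ in the range \eqref{range} there is a counterterm $\nu=O(U)$, analytic in the disc $|U|\le U_0$ and independent of $M,\beta,L$, such that for $U$ in this disc:
\begin{enumerate}
\item[(1)] $S_{\beta,L}$ exists, is analytic in $U$ and is bounded by $C$. As $\beta,L\to\infty$ it converges, uniformly in $U$, to a kernel $S$ with
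\begin{equation}\label{dyson}
\hat S=(A+\hat\Sigma)^{-1},\qquad|\hat\Sigma(k)|\le C|U|\rho(k)\le\tfrac12\rho(k),\qquad\|\hat\Sigma\|_{C^2}\le C|U| .
\end{equation}
\item[(2)] If $|\zeta|>1$, then $\hat S$ is bounded. If $|\zeta|<1$, then $\hat S$ is singular only at $\pm\pF$, and for $k=\pm\pF+k'$ with $\pm k_3\ge0$
\begin{equation}\label{weyl}
\hat S(k)=A_\pm(k')^{-1}\big(1+R_\pm(k')\big),\qquad|R_\pm(k')|\le C\,\frac{|k'|}{v_{3,0}} .
\end{equation}
Here $A_\pm$ is linear in $k'$, and $|A_\pm(k')-A^0_\pm(k')|\le C|U||A^0_\pm(k')|$.
\item[(3)] If $w$ is fully symmetric, then $\hat\nu$ is a constant multiple of $\sigma_3$, and for $|\zeta|<1$
\[
A_\pm(k')=Z\begin{pmatrix}-ik'_0\mp v_3k_3'&v(k'_+-ik'_-)\\ v(k'_++ik'_-)&-ik'_0\pm v_3k_3'\end{pmatrix},
\]
with $|Z-1|+|v-t|+|v_3/v_{3,0}-1|\le C|U|$.
\end{enumerate}
For real $U$ the counterterm is Hermitian and $Z,v,v_3$ are real.
\end{theorem}

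\noindent{\bf Remarks}
\begin{enumerate}
\item Parts (1)--(3) are the assertions of Theorem 1.1 of \cite{M}, including the uniformity at the critical point $|\zeta|=1$. We display the constant in the bound on $R_\pm$, and the signs of $\cos p_F$ and $k_3'$ are those dictated by \eqref{bloch}. Exponential decay of the interaction has been weakened to a second moment.
\item No symmetry of the interaction is listed among the hypotheses of \cite{M}, but the proof there appeals to symmetry to obtain the form (3). The interaction is written there as $v(\vec x-\vec y)$ times the densities of the cells $\{\vec x,\vec x+\vec\delta_+\}$ and $\{\vec y,\vec y+\vec\delta_+\}$. Parts (1) and (2) cover every such interaction. Part (3) is false without some hypothesis. If only the two sites of a cell interact, with $w=1$, the first order (Fock) self-energy at $\pm\pF$ has the off-diagonal part
\[
-Ut\,\sigma_2\int\frac{d^3k}{(2\pi)^3}\frac{\sin^2k_+}{|\mathcal E(\vec k)|}\ne0,
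\]
which no shift of $\mu$ can cancel. This is our reason for allowing matrix counterterms.
\end{enumerate}

\section{Renormalization Group analysis: one scale}

\subsection{The counterterm}

If $|F|_1<\infty$, then $\hat F$ is $C^2$, with all derivatives of order at most two bounded by $|F|_1$. Put $\varphi(k_3)=\hat F(0,0,0,k_3)$, and let $\LL F$ be the counterterm with
\[
\nu_0=\frac{\varphi(p_F)+\varphi(-p_F)}2,\qquad\nu_1=\frac{\varphi(p_F)-\varphi(-p_F)}{2\sin p_F}.
\]
The last quotient is understood as a limit if $\sin p_F=0$.

\begin{lemma}\label{proj}
$\LL$ is a projection, and $|\LL F|_1\le C|F|_1$. If $\LL F=0$, then $|\hat F(k)|\le C|F|_1\,\rho(k)$.
\end{lemma}

\begin{proof}
Clearly $\LL$ fixes every counterterm. It is bounded because the distance between $\pm p_F$ on the circle is at most $\pi\sin p_F$. If $\LL F=0$, then $\varphi$ vanishes on $\pm p_F+2\pi\ZZ$, to second order if $\sin p_F=0$. Let $q_\pm$ be the points of these two sets nearest to $k_3$. The error formula for linear interpolation gives
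\[
|\varphi(k_3)|\le|F|_1|k_3-q_+||k_3-q_-|\le C|F|_1|\cos k_3-\cos p_F|\le C|F|_1|\cos k_3-\zeta| .
\]
Also $|\hat F(k)-\varphi(k_3)|\le|F|_1(|k_0|+|k_1|+|k_2|)$. Now use \eqref{lower}.
\end{proof}

\subsection{The single scale propagators}

Following \cite{PS}, we say that a function $D(x,y)$ has {\it determinant bound} $\gamma$ if
\[
\big|\det[\langle u_i,u'_{i'}\rangle D(x_i,y_{i'})]_{i,i'\le p}\big|\le\gamma^{2p}
\]
for all $p$, all points, and all vectors $u_i,u'_{i'}$ of norm at most one in a Hilbert space. Such bounds pass to pointwise limits. They add when the functions are added, by Laplace's expansion and $\binom pq^2\le\binom{2p}{2q}$. We use two sources of them.
\begin{itemize}
\item By Gram's inequality, $\int dk\,e^{-ikx}\hat D(k)$ has $\gamma^2=\int dk\,|\hat D(k)|$.
\item The time-ordered propagator of free fermions on a finite set has $\gamma=2$, for every Hermitian hopping matrix and every $\beta$ (\cite{PS}; in this generality \cite[Appendix A]{DS}).
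\end{itemize}
Multiplication by $\kappa$ is convolution in time with $\phi_M(x_0)=2^M\phi(2^Mx_0)$, where $\phi$ is an even Schwartz function of integral one. Since determinants are linear in each row, \eqref{freeprop} has determinant bound $2\|\phi\|_{L^1}^{1/2}$ for all $M,\beta,L$.

Let $\ell_j=4^j$, $\chi_0=1$, and for $j\ge1$ let $\chi_j=\chi(\ell_j\rho)$ and $f_j=\chi_{j-1}-\chi_j$. Thus $f_1$ is supported in $\rho\ge1/4$, and $f_j$ in $1\le\ell_j\rho\le8$ for $j\ge2$. Consider a kernel $\Sigma$ with
\begin{equation}\label{ball}
\LL\Sigma=0,\qquad|\Sigma|_1<\eps_0 .
\end{equation}
For small $\eps_0$, Lemma \ref{proj} gives $|\hat\Sigma|\le\rho/2$, and we may define
\[
\hat G_j=f_j(A+\hat\Sigma)^{-1},\qquad\hat G_{1,M}=f_1\kappa(A+\kappa\hat\Sigma)^{-1}.
\]
At a jump in time, functions are assigned the mean of their one-sided limits. The propagator in finite volume with Fourier coefficients $\hat G(k)$, $k\in\DD$, is
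\[
G^\per(x)=\sum_{z\in\beta\ZZ\times L\ZZ^3}(-1)^{z_0/\beta}\,G(x+z).
\]

\begin{lemma}\label{prop}
There is a constant $\eps_0>0$ such that \eqref{ball} implies the following.
\begin{enumerate}
\item[(a)] $|G_j|_{\ell_j}\le C\ell_j^{3/2}$.
\item[(b)] If $\ell_j\le4\beta$, then $|G_j^\per(x)-G_j(x)|\le C\ell_j^{-1/2}\beta^{-2}(1+|x|/\ell_j)^2$.
\item[(c)] $G_j$ and $G_j^\per$ have determinant bound $C\ell_j^{-5/4}$.
\item[(d)] The bounds for $j=1$ also hold for $G_{1,M}$. As $M\to\infty$, $|G_{1,M}-G_1|_{\ell_1}\to0$ and $G_{1,M}^\per\to G_1^\per$ pointwise.
\end{enumerate}
These functions are analytic in $\Sigma$ in the supremum norm, and $G_j$ is analytic also in $|\cdot|_{\ell_j}$.
\end{lemma}

\begin{proof}
Write $\ell=\ell_j$. The cut-offs $\tilde f_1=1-\chi(8\rho)$ and $\tilde f_j=\chi(\ell\rho/8)-\chi(2\ell\rho)$, $j\ge2$, equal one on the support of $f_j$. Split $\Sigma=\Sigma'+\Sigma''$, where $\Sigma'$ is the restriction of $\Sigma$ to $|x|\le\ell$ if $j\ge2$, and $\Sigma'=0$ if $j=1$. Then
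\[
|\Sigma''|_\ell\le C\eps_0\ell^{-2},\qquad|\partial^n\hat\Sigma'|\le\eps_0\ell^{\,n-1}\quad(n\ge1).
\]
In particular $|\hat\Sigma'|\le C\eps_0\rho\le\rho/2$ on the support of $\tilde f_j$. Let $g$ and $\tilde g$ have Fourier transforms $f_j(A+\hat\Sigma')^{-1}$ and $\tilde f_j(A+\hat\Sigma')^{-1}$. We claim that
\begin{equation}\label{decay}
|g(x)|+|\tilde g(x)|\le C\ell^{-5/2}(1+|x|/\ell)^{-7}.
\end{equation}
For $j\ge2$ the derivatives of order $n\le7$ of the Fourier transforms are $O(\ell^{1+n})$, and their support has volume $O(\ell^{-7/2})$ by \eqref{vol}. Integration by parts gives \eqref{decay}. For $j=1$ the seventh derivatives are $O((1+k_0^2)^{-1})$, hence integrable, so it remains to see that $g,\tilde g$ are bounded. Their Fourier transforms differ from $A^{-1}$ by integrable functions, and $\int\frac{dk_0}{2\pi}e^{-ik_0x_0}A^{-1}$ has norm at most one.

By \eqref{decay}, $|g|_\ell+|\tilde g|_\ell\le C\ell^{3/2}$, so $|\Sigma''\tilde g|_\ell\le C\eps_0\le1/2$. A Neumann series now gives
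\begin{equation}\label{neumann}
G_j=g\,h,\qquad h=(1+\Sigma''\tilde g)^{-1},\qquad|h|_\ell\le C .
\end{equation}
This proves (a). It also proves analyticity, since all the bounds hold on the complex ball \eqref{ball}.

If $\ell\le4\beta$, the sum of $(1+|x+z|/\ell)^{-7}$ over the periods $z\neq0$ is at most $C$ for all $x$, and at most $C(\ell/\beta)^7$ for $|x|\le\beta/2$. Hence
\[
|g^\per(x)-g(x)|\le C\ell^{-5/2}\beta^{-2}(\ell+|x|)^2 .
\]
Convolution with $h$ gives (b).

Formula \eqref{neumann} holds for $G_{1,M}$ with $g,\tilde g$ replaced by $\phi_M*g$ and $\phi_M*\tilde g$. These satisfy \eqref{decay} uniformly in $M$ and converge pointwise to $g,\tilde g$. This gives (a) and (b) for $G_{1,M}$, and the limits in (d) by dominated convergence.

For $j\ge2$, Gram's inequality and \eqref{vol} give $\gamma^2\le C\ell\cdot\ell^{-7/2}$ for $G_j^\per$. The function $G_{1,M}^\per$ is the sum of \eqref{freeprop} and a term with Fourier coefficients $O(\rho^{-2})$, to which Gram's inequality and \eqref{vol} apply. The remaining bounds in (c) follow by letting $M\to\infty$, and then $\beta\to\infty$ in (b).
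\end{proof}

\subsection{Integration of one scale}

A {\it potential} is a formal sum
\[
V=\sum_{n\ge2}\int V_n(\xi_1,\dots,\xi_n)\,\psi_{\xi_1}\cdots\psi_{\xi_n},\qquad\xi_i\in X\times\{\pm\},
\]
with equally many fields $\psi^+$ and $\psi^-$ in each monomial. The $V_n$ are antisymmetric complex measures, invariant under $\RR\times\ZZ^3$. Let $|V_n|_\ell$ be the integral of $(1+d/\ell)^2|V_n|$ modulo these translations, where $d$ is the diameter of the set of $n$ points. Put
\[
\|V\|_{r,\ell}=\sum_nr^n|V_n|_\ell .
\]
For example, $\|(\psi^+,F\psi^-)\|_{r,\ell}=r^2|F|_\ell$. The $V_n$ always live on the infinite space. A potential becomes an element of the finite Grassmann algebra when one point is integrated over a period and the others over $X$.

Take copies $\psi_1,\dots,\psi_s$ of the field. Let $\Delta^D_{ii'}$ be the second order derivative that contracts a field $\psi^-_{i,x}$ with a field $\psi^+_{i',y}$, replacing the pair by $D(x,y)$. The Brydges--Battle--Federbush formula \cite{B,L,SW} provides, for each tree $T$ on $\{1,\dots,s\}$, a probability measure $P_T$ on real matrices $\tau_{ii'}=\langle u_i,u_{i'}\rangle$, $|u_i|=1$, with the following property. When $G=D$, the series
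\begin{equation}\label{bbf}
\sum_{s\ge1}\frac1{s!}\sum_T\int dP_T(\tau)\,e^{\sum_{i,i'}\tau_{ii'}\Delta^D_{ii'}}
\prod_{\{i,i'\}\in T}(\Delta^G_{ii'}+\Delta^G_{i'i})\,\prod_{i=1}^sV(\psi_i)\Big|_{\psi_i=\psi}
\end{equation}
is the expansion of $\log\int P_D(d\psi')e^{V(\psi+\psi')}$ in powers of $V$, in any finite Grassmann algebra. Here $P_D$ is the Gaussian integration with propagator $D$. The exponential in \eqref{bbf} selects $p$ fields $\psi^-$ and $p$ fields $\psi^+$, for every $p\ge0$ and in all ways. It replaces them, up to a sign, by the determinant with entries $\tau_{ii'}D(x,y)$.

For general $G$ and $D$ we read \eqref{bbf} as a formula for a new potential on $X$. We drop its constant term and call the result $\TT_{G,D}V$.

\begin{lemma}\label{step}
Suppose that $|G|_\ell\le\alpha$, that $D$ has determinant bound $\gamma\le r/4$, and that $N=\|V\|_{4r,\ell}\le r^2/\alpha$. Then \eqref{bbf} converges absolutely, and
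\begin{equation}\label{step1}
\|\TT_{G,D}V-V\|_{r,\ell}\le r^{-2}(\gamma^2+\alpha N)\,N .
\end{equation}
If $D'$ has the same determinant bound and $|D(x)-D'(x)|\le\delta(1+|x|/\ell)^2$, then
\begin{equation}\label{step2}
\|\TT_{G,D}V-\TT_{G,D'}V\|_{r,\infty}\le2\delta r^{-2}N .
\end{equation}
\end{lemma}

\begin{proof}
Let $\NN(z)=\sum_nz^n|V_n|_\ell$. In a term of \eqref{bbf} the monomials and the tree lines form a connected set. Its weight $(1+d/\ell)^2$ is therefore at most the product of the weights of the monomials and of the lines. Bound the determinant by a factor $\gamma$ for each of its fields. Then integrate over the relative translations of the monomials, starting from the leaves of $T$. Each line gives a factor $\alpha$.

At a vertex of degree $q$ carrying $V_n$, the lines can be attached in at most $n!/(n-q)!$ ways. Every other field either survives, with a factor $r$, or enters the determinant, with a factor $\gamma\le r$. The vertex thus contributes at most the derivative $\NN^{(q)}(2r)$. By Cayley's formula there are $(s-2)!/\prod_i(q_i-1)!$ trees with degrees $q_i$, where $\sum_i(q_i-1)=s-2$. So the terms of order $s\ge2$ have total norm at most
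\[
\frac{\alpha^{s-1}r^{2-s}}{s(s-1)}\Big(\sum_{q\ge1}\frac{r^{q-1}\NN^{(q)}(2r)}{(q-1)!}\Big)^s
=\frac{\alpha^{s-1}r^{2-s}}{s(s-1)}\,\NN'(3r)^s\le\frac{N(\alpha N/r^2)^{s-1}}{s(s-1)},
\]
since $r\NN'(3r)\le\NN(4r)=N$. The sum over $s\ge2$ is at most $\alpha N^2/r^2$. For $s=1$ the term with $p=0$ is $V$. The others contain at least two factors $\gamma$, and sum to at most $(\gamma/r)^2\NN(2r)$. This proves \eqref{step1}.

For \eqref{step2}, differentiate each determinant along the segment from $D$ to $D'$. On this segment $r/2$ is a determinant bound. So a determinant of order $p\ge1$ changes by at most
\[
p^2(r/2)^{2p-2}\,\delta(1+d/\ell)^2\le\delta r^{-2}\,r^{2p}(1+d/\ell)^2,
\]
where $d$ is the diameter of the whole connected set. The preceding count, with $\gamma$ replaced by $r$, gives the bound $\delta r^{-2}(N+\alpha N^2/r^2)$.
\end{proof}

The terms of \eqref{bbf} are multilinear. Under the hypotheses of the lemma, $\TT_{G,D}V$ is therefore analytic in $V$, and in any parameter on which $G$ and $D$ depend analytically. By dominated convergence, it converges in norm when $G$ converges in $|\cdot|_\ell$ and $D$ converges pointwise, with $\alpha,\gamma$ fixed.

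Under the same hypotheses, in the finite Grassmann algebra,
\begin{equation}\label{exact}
\int P_{G^\per}(d\psi')\,e^{V(\psi+\psi')}=\mathrm{const}\cdot\exp\big(\TT_{G,G^\per}V(\psi)\big),\qquad\mathrm{const}\neq0 .
\end{equation}
To see this, apply the Brydges--Battle--Federbush formula on the torus. On each tree line, the sum over periods in $G^\per$ combines with the translations of the adjoining subtree over the torus. Together they give $G$ and the translations over all of $\RR\times\ZZ^3$; the signs cancel by antiperiodicity. This proves \eqref{exact} for $zV$ with $z$ small. The estimates above also bound the constant term per unit volume, so the identity extends analytically to $|z|\le1$.

\section{Renormalization Group analysis: all scales}

\subsection{The flow as a fixed point}

Let $K\ge1$ be a large constant, $\eps=K^{-4}$ and $r_j=K/\ell_j$. For $j\ge0$ define
\begin{equation}\label{normj}
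\|V\|_j=r_j^{-4}\|V\|_{r_j,\ell_j}=\sum_nr_j^{\,n-4}|V_n|_{\ell_j}.
\end{equation}
Split $V=V^{(2)}+V^{(\ge4)}$ according to the degree. The reason for \eqref{normj} is that
\begin{equation}\label{mono}
\|V^{(\ge4)}\|_j\ \text{ decreases with }j,\qquad\|V^{(2)}\|_j\ \text{ increases with }j .
\end{equation}
The first statement is evident. The second holds because the total weight of the quadratic part is $K^{-2}(\ell_j+|x|)^2$.

For $\Sigma$ as in \eqref{ball} let $\TT_j=\TT_{G_j,G_j}$, and suppose that $\|V\|_{j-1}\le2\eps$. We apply Lemma \ref{step} with $r=r_j$ and $\ell=\ell_j$. Since $4r_j=r_{j-1}$, we have $N\le256\,r_j^4\|V\|_{j-1}$. By Lemma \ref{prop}, both $\gamma^2/r^2$ and $\alpha N/r^2$ are at most $CK^{-2}\ell_j^{-1/2}=CK^{-2}2^{-j}$, with $C$ independent of $K$. For large $K$ we conclude that
\begin{equation}\label{key}
\|\TT_jV-V\|_j\le2^{-j-3}\|V\|_{j-1}\qquad\text{if }\ \|V\|_{j-1}\le2\eps .
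\end{equation}

Our unknown is the sequence $Y=(Y_j)_{j\ge1}$ of increments of the effective potential, in the Banach space with norm $\|Y\|=\sum_j\|Y_j\|_j$. Given $Y$, define a kernel $F$ and potentials $V_j$, $j\ge0$, by
\begin{equation}\label{LP}
(\psi^+,F\psi^-)=\sum_{i\ge1}Y_i^{(2)},\qquad
V_j=-UW+\sum_{i\le j}Y_i^{(\ge4)}-\sum_{i>j}Y_i^{(2)} .
\end{equation}
From now on a subscript on a potential denotes its scale. Set
\begin{equation}\label{Phi}
\nu=\LL F,\qquad\Sigma=\nu-F,\qquad\Phi(Y)_j=\TT_jV_{j-1}-V_{j-1},
\end{equation}
where $\TT_j$ is formed with this $\Sigma$. Write $\eta=|U|\,\|W\|_0$, and note that $\|W\|_0\le C$.

\begin{lemma}\label{fix}
If $K$ is a large enough constant and $\eta<\eps$, then $\Phi$ has a unique fixed point with $\|Y\|\le\eps/2$. It is analytic in $U$, and
\[
V_j=\TT_jV_{j-1},\qquad\|V_j\|_j\le2\eta,\qquad|\nu|_1+|\Sigma|_1\le C|U| .
\]
\end{lemma}

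\begin{proof}
Let $\|Y\|<\eps$. By \eqref{mono},
\[
\|V_j\|_j\le\eta+\|Y\|,\qquad|F|_1\le K^2\|Y\|\le K^{-2}.
\]
By Lemma \ref{proj}, $\Sigma$ satisfies \eqref{ball} if $K$ is large. We now fix $K$. By \eqref{key}, $\Phi$ is analytic on the ball $\|Y\|<\eps$, and
\[
\|\Phi(Y)\|\le\tfrac18(\eta+\|Y\|)\le\eps/4 .
\]
Cauchy's estimate bounds its derivative by $1/2$ on $\|Y\|\le\eps/2$, so it is a contraction of that ball. The fixed point is the uniform limit of the iterates $\Phi^n(0)$, hence analytic in $U$, and it satisfies $\|Y\|\le\eta/7$. Finally, \eqref{LP} gives $V_j-V_{j-1}=Y_j$, so $Y=\Phi(Y)$ says that $V_j=\TT_jV_{j-1}$.
\end{proof}

This defines $\nu$ and $\Sigma$ without reference to $M,\beta,L$. The bounds on $\hat\Sigma$ in \eqref{dyson} follow from Lemma \ref{proj}.

\subsection{Removal of the cut-offs}

We now show that $(A+\hat\Sigma)^{-1}$ is the limiting two-point function. Let $J$ be the first index with $\ell_J\ge\beta$. Then $\chi_J=0$ on $\DD$, since $\rho\ge\pi/\beta$ there. Consider the finite volume flow
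\[
V'_0=V_0,\qquad V'_j=\TT'_jV'_{j-1},\qquad\TT'_j=\TT_{G_j,G_j^\per},\qquad1\le j\le J .
\]
We compare it with $V_j$ in the unweighted norms $[V]_j=r_j^{-2}\|V\|_{r_j,\infty}$. These decrease with $j$, and $[V_j]_j\le2\eta r_j^2$.

\begin{lemma}\label{compare}
If $U_0$ is a small enough constant, then $V_j'$ is well defined and analytic for $|U|\le U_0$ and $j\le J$, and $e_j=[V_j'-V_j]_j\le C\eta\beta^{-2}$.
\end{lemma}

\begin{proof}
The derivation of \eqref{key} applies equally to $\TT_j'$ and with the weights omitted. It gives
\[
[\TT'_jV-V]_j\le2^{-j-3}[V]_{j-1}\qquad\text{if }\ [V]_{j-1}\le2\eps r_{j-1}^2 .
\]
By Cauchy's estimate, $\TT'_j-1$ has Lipschitz constant at most $2^{-j}$ on the ball of half this radius. By \eqref{step2} and Lemma \ref{prop}(b), $[\TT'_jV_{j-1}-\TT_jV_{j-1}]_j\le C2^{-j}\eta\beta^{-2}$. As long as $V'_{j-1}$ lies in the smaller ball, we therefore have
\[
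e_j\le(1+2^{-j})\,e_{j-1}+C2^{-j}\eta\beta^{-2},\qquad e_0=0 .
\]
This gives $e_j\le C\eta\beta^{-2}$ with $C$ independent of $j$. For $j<J$ we have $\beta^{-1}\le r_j$. Hence $[V'_j]_j\le C\eta r_j^2\le\eps r_j^2$, and the induction continues.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}(1).} By \eqref{LP} and \eqref{Phi}, the exponent in \eqref{schw} equals $V_0-(\psi^+,\Sigma\psi^-)$. Absorb the second term into $P(d\psi)$. The new propagator has Fourier coefficients $\hat G^M=\kappa(A+\kappa\hat\Sigma)^{-1}$, so it equals
\[
G_{1,M}^\per+G_2^\per+\dots+G_J^\per .
\]
Integrate these $J$ fields in turn by \eqref{exact}. This produces the flow $V_j'$, except that $G_{1,M}$ replaces $G_1$ in the first step. By Lemma \ref{prop}(d), the result of that step tends to $V'_1$ as $M\to\infty$. The later steps do not depend on $M$, and are defined and continuous near the $V'_j$. So for large $M$ all the steps are legitimate, the denominator in \eqref{schw} is not zero, and the last potential tends to $V'_J$.

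Let $(\psi^+,Q^M\psi^-)$ be the quadratic part of this last potential, and $(\psi^+,Q\psi^-)$ that of $V_J'$. Gaussian integration by parts shows that the ratio in \eqref{schw} has Fourier coefficients $\hat G^M+\hat G^M\hat Q^M\hat G^M$. Since $|\hat G^M|\le2/\rho$, we can let $M\to\infty$, using \eqref{vol} and Lemma \ref{prop}(d):
\[
S_{\beta,L}(x)=\sum_{j\le J}G_j^\per(x)+\frac1{\beta L^3}\sum_{k\in\DD}e^{-ikx}(A+\hat\Sigma)^{-1}\hat Q\,(A+\hat\Sigma)^{-1}.
\]
This is analytic in $U$. By Lemma \ref{compare} and $r_J\le K/\beta$, we have $|\hat Q|\le[V'_J]_J\le C\beta^{-2}$. The last term is thus $O(\beta^{-2})$ by \eqref{vol}. The determinant bounds give $|G_j|+|G_j^\per|\le C\ell_j^{-5/2}$, so $|S_{\beta,L}|\le C$. The kernel $S=\sum_{j\ge1}G_j$ has Fourier transform $(A+\hat\Sigma)^{-1}$, and Lemma \ref{prop}(b) yields
\[
|S_{\beta,L}(x)-S(x)|\le C(1+|x|)^2\beta^{-2}.
\]
The limit $L\to\infty$ at fixed $\beta$ exists as well. Indeed the $G_j^\per$ converge pointwise, so the uniformly Lipschitz maps $\TT'_j$ converge, and with them $Q$.\hfill$\blacksquare$

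\subsection{The Weyl points}

\noindent{\it Proof of Theorem \ref{main}(2).} By \eqref{dyson}, $\hat S$ is $C^2$ wherever $\rho>0$, and $\frac2{3\rho}\le|\hat S|\le\frac2\rho$. With \eqref{lower}, this proves boundedness for $|\zeta|>1$ and locates the singularities for $|\zeta|<1$.

In the latter case let $A_\pm(k')=k'\cdot\nabla(A+\hat\Sigma)(\pm\pF)$. Evaluate $|\hat\Sigma|\le C|U||A|$ at $\pm\pF+sk'$, divide by $s$ and let $s\downarrow0$. This gives
\begin{equation}\label{rel}
|A_\pm(k')-A^0_\pm(k')|\le C|U||A_\pm^0(k')| .
\end{equation}
For $k'\ne0$ the matrix $A^0_\pm(k')$ is a non zero multiple of a unitary, so $A_\pm(k')$ is invertible. The identity in \eqref{weyl} then holds with $R_\pm=(A_\pm-A-\hat\Sigma)\hat S$, and Taylor's formula gives $|R_\pm|\le C|k'|^2/\rho$. For $k_3\in[0,\pi]$, concavity of the sine gives
\[
|\cos k_3-\cos p_F|=2\sin\frac{k_3+p_F}2\,\Big|\sin\frac{k_3-p_F}2\Big|\ge\frac{\sin p_F}\pi\,|k_3-p_F| ,
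\]
and the case $k_3\le0$ is symmetric. Hence $\rho\ge c\,v_{3,0}|k'|$ by \eqref{lower}, which proves \eqref{weyl}.\hfill$\blacksquare$

\medskip
\noindent{\it Proof of Theorem \ref{main}(3).} Let $a$ be the sublattice of $x$ and $\omega=\mathrm{diag}(1,i)$, and write momenta as $(k_0,k_+,k_-,k_3)$. Each of the following substitutions leaves $(\psi^+,F\psi^-)$ invariant exactly when the identity beside it holds. The same identity expresses the invariance of a propagator $F$.
\[
\begin{array}{llll}
&\psi^\pm_x\mapsto&\theta x&\text{identity}\\[3pt]
\rm(i)&\psi^\pm_{\theta x}&(x_0,x_1,x_2,-x_3)&\hat F(k_0,k_+,k_-,-k_3)=\hat F(k)\\[2pt]
\rm(ii)&(\pm i)^{a-1}\psi^\pm_{\theta x}&(x_0,x_2,-x_1,x_3)&\hat F(k_0,-k_-,k_+,k_3)=\omega\hat F(k)\omega^{-1}\\[2pt]
\rm(iii)&i\psi^\mp_{\theta x}&-(x_0,x_2,x_1,x_3)&\hat F(k_0,k_+,-k_-,k_3)=\hat F(k)^T\\[2pt]
\rm(iv)&(-1)^a\psi^\mp_{\theta x}&(x_0,\vec\delta_+-\vec x)&\hat F(-k_0,\vec k)=-\sigma_2\hat F(k)^T\sigma_2
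\end{array}
\]
Each substitution maps $\psi^+_x\psi^-_x$ to $\pm\psi^+_{\theta x}\psi^-_{\theta x}$, with a sign independent of $x$. So it preserves $W$ when $w$ is fully symmetric. The four identities hold for $A$ and $\sigma_3$, and they are preserved by matrix inversion and by multiplication by functions of $\rho$.

Let $F$ satisfy all four. On $k_+=k_-=0$, (ii) makes $\hat F$ diagonal. By (iv), its scalar part is odd in $k_0$ and its $\sigma_3$ part is even in $k_0$. Together with (i), this shows that $\LL F$ is a constant multiple of $\sigma_3$.

Consequently, if $Y$ is invariant under the four substitutions, so are $\Sigma$ and the $G_j$. The substitutions then commute with each $\Delta_{ii'}+\Delta_{i'i}$ in \eqref{bbf}, and $\tau$ is symmetric, so $\Phi(Y)$ is invariant. Hence the fixed point $\lim\Phi^n(0)$ is invariant, and $\hat\nu$ is a constant multiple of $\sigma_3$.

The same discussion, applied to $\Sigma$, gives $\partial_0\hat\Sigma(\pF)=-ib_0$ and $\partial_3\hat\Sigma(\pF)=-b_3\sigma_3$ with scalars $b_0,b_3$. Applying (ii) twice shows that $\partial_+\hat\Sigma(\pF)$ is off-diagonal, and by (iii) it is symmetric. So it equals $b\sigma_1$ for a scalar $b$, and (ii) gives $\partial_-\hat\Sigma(\pF)=b\sigma_2$. By \eqref{rel}, $|b_0|+|b|\le C|U|$ and $|b_3|\le C|U|v_{3,0}$. This proves (3) at $\pF$, with
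\[
Z=1+b_0,\qquad v=(t+b)/Z,\qquad v_3=(v_{3,0}+b_3)/Z ,
\]
and (i) gives the formula at $-\pF$.

Finally, let $U$ be real and $w$ arbitrary. The same invariance argument applies to $\psi^\pm_x\mapsto i\psi^\mp_{(-x_0,\vec x)}$ combined with complex conjugation of the kernels. The corresponding identity is $\hat F(-k_0,\vec k)=\hat F(k)^\dagger$, which holds for $A$ and is preserved by $\LL$. So $\hat\nu$ is Hermitian and, in the fully symmetric case, $b_0,b,b_3$ are real. This completes the proof of Theorem \ref{main}.\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{M} V. Mastropietro, Weyl semimetallic phase in an interacting lattice system, J. Stat. Phys. 157 (2014) 830--854; arXiv:1405.6844.
\bibitem{DLC} P. Delplace, J. Li, D. Carpentier, Topological Weyl semi-metal from a lattice model, Europhys. Lett. 97 (2012) 67004.
\bibitem{GMP} A. Giuliani, V. Mastropietro, M. Porta, Anomaly non-renormalization in interacting Weyl semimetals, Commun. Math. Phys. 384 (2021); arXiv:1907.00682.
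\bibitem{GK} K. Gaw\c edzki, A. Kupiainen, Gross--Neveu model through convergent perturbation expansions, Commun. Math. Phys. 102 (1985) 1--30.
\bibitem{L} A. Lesniewski, Effective action for the Yukawa$_2$ quantum field theory, Commun. Math. Phys. 108 (1987) 437--467.
\bibitem{SW} M. Salmhofer, C. Wieczerkowski, Positivity and convergence in fermionic quantum field theory, J. Stat. Phys. 99 (2000) 557--586.
\bibitem{FST} J. Feldman, M. Salmhofer, E. Trubowitz, An inversion theorem in Fermi surface theory, Comm. Pure Appl. Math. 53 (2000); arXiv:math-ph/0001031.
\bibitem{S} M. Salmhofer, Dynamical adjustment of propagators in renormalization group flows, Ann. Phys. (Leipzig) 16 (2007); arXiv:cond-mat/0607289.
\bibitem{K1} Y. Kashima, Renormalization group analysis of multi-band many-electron systems at half-filling, arXiv:1405.0655.
\bibitem{K2} Y. Kashima, Superconducting phase in the BCS model with imaginary magnetic field. II. Multi-scale infrared analysis, J. Math. Sci. Univ. Tokyo 28 (2021).
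\bibitem{GMR} A. Giuliani, V. Mastropietro, S. Rychkov, Gentle introduction to rigorous Renormalization Group: a worked fermionic example, JHEP 01 (2021) 026; arXiv:2008.04361.
\bibitem{D} P. Duch, Construction of Gross--Neveu model using Polchinski flow equation, arXiv:2403.18562.
\bibitem{M2} V. Mastropietro, Interacting Weyl semimetals on a lattice, J. Phys. A 47 (2014) 465003; arXiv:1310.5638.
\bibitem{GM} A. Giuliani, V. Mastropietro, The two-dimensional Hubbard model on the honeycomb lattice, Commun. Math. Phys. 293 (2010) 301--346.
\bibitem{PS} W. de Siqueira Pedra, M. Salmhofer, Determinant bounds and the Matsubara UV problem of many-fermion systems, Commun. Math. Phys. 282 (2008) 797--818; arXiv:0707.2810.
\bibitem{DS} W. De Roeck, M. Salmhofer, Persistence of exponential decay and spectral gaps for interacting fermions, Commun. Math. Phys. 365 (2019) 773--796; arXiv:1712.00977.
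\bibitem{B} D. Brydges, A short course on cluster expansions, in: Critical Phenomena, Random Systems, Gauge Theories, Les Houches Session XLIII, Elsevier, 1986.
\end{thebibliography}

\end{document}
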